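\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ubar}{\overline{U}}
\newcommand{\tw}[2]{{}^{#1}\!#2}
\newcommand{\tgen}{\tau_{\mathrm{gen}}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
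\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\PGL}{PGL}

\title[Degrees of one-parameter reductions]{The degrees of one-parameter reductions of generic torsors: $p$-groups in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask for which $d$ the generic torsor of a finite $p$-group $G$ in characteristic $p$ has essential dimension at most one over some field extension of degree exactly $d$. For $G=\Z/p^n$, Shukla showed that the least such $d$ is $p^{n-1}$ and that the least one prime to $p$ is $l_n=(p^{2n-1}+1)/(p+1)$. We find all of them, over every base field: they are the positive elements of the numerical semigroup $S_n=\langle p^{n-1}l_1,p^{n-2}l_2,\dots,l_n\rangle$. We then drop the hypothesis that $G$ is cyclic. Over an algebraically closed field, if $G$ has order $p^n$, exponent $p^m$ and sectional rank $r$, the least degree is exactly $p^{n-r}$, and the set of degrees lies between $S_n\smallsetminus\{0\}$ and $S_m$. In particular $l_n$ is a bound in the Reichstein--Vistoli theorem for every group of order $p^n$, and only the cyclic group attains it. The proofs identify these degrees with the degrees of invariant base-point-free divisors on curves.
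\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a finite group $G$, with generic torsor $\tgen\colon\Spec L\to\Spec K$. When $G$ is a $p$-group, a theorem of Reichstein and Vistoli \cite{RV18} provides a finite extension $F'/K$ of degree prime to $p$ with $\ed_k(\tgen\otimes_KF')\le1$. Essential dimension after an extension of bounded degree has been studied by Farb and Wolfson \cite{FW} and by Shukla \cite{PA,PB}. In Shukla's terminology, the \emph{jump degree} $d_j(\tau)$ of a torsor $\tau$ is the least degree of an extension over which $\ed_k(\tau)\le j$, and $d_j^{(p')}(\tau)$ is the least such degree prime to $p$. For $G=\Z/p^n$ the two main theorems of \cite[Thms.~1.1, 1.2]{PB} are
\begin{equation}\label{eq:known}
d_1(\tgen)=p^{n-1},\qquad d_1^{(p')}(\tgen)=l_n:=\frac{p^{2n-1}+1}{p+1}.
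\end{equation}
Other $p$-groups and other base fields are left open in \cite[\S9.3]{PB}, and we know of no later work on their first jump degrees. Both numbers in \eqref{eq:known} are minima taken in the \emph{degree set}
\[
\Sigma(G):=\{[F':K]\ :\ F'/K\text{ a finite field extension},\ \ed_k(\tgen\otimes_KF')\le1\}.
\]
This paper computes the whole set for cyclic $p$-groups, and its minimum for all $p$-groups.

\subsection*{Results}
The degree set of a cyclic group. Put $S_0=\Z_{\ge0}$, and for $n\ge1$ let
\[
S_n:=\langle p^{n-1}l_1,\ p^{n-2}l_2,\ \dots,\ p\,l_{n-1},\ l_n\rangle\subseteq\Z_{\ge0}
\]
be the additive monoid with these generators. Note that $l_1=1$.

\begin{theorem}[Theorem~\ref{thm:cyclic}, Proposition~\ref{prop:fields}]\label{thm:introA}
Let $G=\Z/p^n$ and $d\ge1$. There is an extension $F'/K$ of degree $d$ with $\ed_k(\tgen\otimes_KF')\le1$ if and only if $d\in S_n$, and then $F'/K$ can be chosen separable. This holds over every field $k$ of characteristic $p$.
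\end{theorem}

The first and the last generator of $S_n$ are the two numbers in \eqref{eq:known}. Each generator has such a meaning: $p^al_{n-a}$ is the least degree in $\Sigma(G)$ that is not divisible by $p^{a+1}$. For $n\ge2$ exactly
\[
g_n:=\frac{(p^n-1)(p^n-p)}{2(p+1)}
\]
positive integers are missing from $\Sigma(G)$, and the largest is $2g_n-1$ (Corollary~\ref{cor:values}). So for large $p$ the obstruction persists up to degree about $p\,l_n$. Table~\ref{tab:values} gives examples. At $(p,n)=(2,3)$ the degree $13$ does not occur, which answers \cite[Question~9.4]{PB}; see also Corollary~\ref{cor:DC}.

\begin{table}[tbp]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llccc@{}}
\toprule
$(p,n)$ & $S_n$ & degrees excluded by \eqref{eq:known} & degrees missing from $\Sigma(G)$ & largest missing\\
\midrule
$(2,3)$ & $\langle4,6,11\rangle$ & $6$ & $7$ & $13$\\
$(2,4)$ & $\langle8,12,22,43\rangle$ & $24$ & $35$ & $69$\\
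$(3,2)$ & $\langle3,7\rangle$ & $4$ & $6$ & $11$\\
$(3,3)$ & $\langle9,21,61\rangle$ & $42$ & $78$ & $155$\\
$(5,2)$ & $\langle5,21\rangle$ & $16$ & $40$ & $79$\\
\bottomrule
\end{tabular}
\caption{The degree set of $G=\Z/p^n$. The third and fourth columns count positive integers.}\label{tab:values}
\end{table}

The proof has two parts. First, $\Sigma(G)$ is described exactly by the degrees of invariant base-point-free divisors $D$ on curves (Theorem~\ref{thm:dict}). Second, let $\sigma$ generate $G$ and apply $\sigma-1$ to a general section of $D$ as often as the result stays nonzero. This gives an invariant section. A local computation shows that every orbit of its zeros contributes an element of $S_n$ to $\deg D$.

Arbitrary $p$-groups. A \emph{section} of a group is a quotient of a subgroup. The \emph{sectional rank} of a $p$-group is the largest $r$ such that $(\Z/p)^r$ is a section of it.

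\begin{theorem}[Theorems~\ref{thm:first} and~\ref{thm:tail}]\label{thm:introB}
Let $G\ne1$ be a group of order $p^n$, exponent $p^m$ and sectional rank $r$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d_1(\tgen)=p^{n-r}$.
\item $S_n\smallsetminus\{0\}\subseteq\Sigma(G)\subseteq S_m$.
\item $l_m\le d_1^{(p')}(\tgen)\le l_n$, with equality on the right if and only if $G$ is cyclic. The upper bound holds for every $G$-torsor over every field containing $k$.
\end{enumerate}
\end{theorem}

Part (a) holds over every infinite field of characteristic $p$ (Proposition~\ref{prop:fields}). For $k$ algebraically closed we prove a version of it for all extensions of abelian groups by $p$-groups. The first inclusion in (b) requires a $G$-curve of small genus with a fixed point. We construct one whose ramification is controlled by the Jennings series of $G$ (Proposition~\ref{prop:curve}).

\begin{remark}\label{rem:credit}
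Several ideas come from earlier work. The passage from a point on a twisted curve to an invariant divisor class is Shukla's Abel--Jacobi rigidity \cite[Section~6]{PA}, \cite[Prop.~4.5]{PB}. Base-point-freeness, Hilbert~90 and one application of $\sigma^{p^{n-1}}-1$ appear in the proof of \cite[Thm.~5.11]{PB}, and Hilbert irreducibility is used in \cite[Lemma~5.16]{PB}. Lemma~\ref{lem:section} combines the truncation bound \cite[Prop.~3.2]{PB} with the lifting argument behind Ledet's bound \cite{Ledet04}. The monomial basis in Lemma~\ref{lem:local} goes back to Madden \cite{Ma} and Valentini--Madan \cite{VM}. We do not claim the Weierstrass semigroup in Proposition~\ref{prop:weier} as new; compare \cite{KK} and \cite[Thm.~5.6]{PB}. Lemma~\ref{lem:breaks} bounds ramification by deforming a uniformiser, in the manner of Fontaine \cite{Fo}, Abrashkin \cite{Ab} and Abbes--Saito \cite{AS}.
\end{remark}

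Higher jump degrees. Our lower bounds concern reduction to one parameter. We do not determine $d_j(\tgen)$ for $j\ge2$, and we do not decide Ledet's conjecture $\ed_k(\Z/p^n)=n$ \cite{Ledet04}.

Roadmap. Section~\ref{sec:div} translates $\Sigma(G)$ into divisors. Section~\ref{sec:first} computes the first jump degree. Section~\ref{sec:cyclic} treats cyclic groups, and Section~\ref{sec:tail} completes the proof of Theorem~\ref{thm:introB}. Section~\ref{sec:eight} works out the groups of order $8$, Section~\ref{sec:fields} deals with other base fields, and Section~\ref{sec:questions} states what remains.

\section{Invariant divisors and the generic torsor}\label{sec:div}

Except in Section~\ref{sec:fields}, $k$ is algebraically closed. The finite group $G$ acts faithfully on an affine space $V$ of positive dimension over $k$, and $L=k(V)$, $K=L^G$. One may take for $V$ a faithful representation or, for $\Z/p^n$, the Witt vectors $W_n$ with the translation action as in \cite{PB}. Theorem~\ref{thm:dict} shows that $\Sigma(G)$ does not depend on this choice.

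A \emph{faithful $G$-curve} is a smooth projective connected curve $C$ over $k$ with a faithful $G$-action. For a divisor $D=\sum_xD_x\,x$ on $C$ and $0\ne f\in\cL(D)=H^0(C,\mathcal O(D))$, put $\ord_x(f)=v_x(f)+D_x\ge0$. Thus $\sum_x\ord_x(f)=\deg D$. We call $D$ \emph{base-point-free} if for each $x$ some $f$ has $\ord_x(f)=0$.

\subsection*{Results used}
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item For a $G$-torsor $\tau\colon T\to\Spec F$ and a quasi-projective $G$-variety $Z$, let $\tw{\tau}{Z}=(T\times_kZ)/G$. A closed point $\xi$ of $\tw{\tau}{Z}$ is \emph{free} if it lies in the twist of the locus where $G$ acts freely. In that case $\ed_k(\tau\otimes\kappa(\xi))\le\dim Z$. Inducing a torsor from a subgroup does not increase its essential dimension. See \cite[Section~2]{PA}.
\item Let $F$ be a finitely generated transcendental extension of a field, and let $P(T,Y)\in F[T,Y]$ be irreducible in $F(T)[Y]$, separable or not. Then $P(c,Y)$ is irreducible for infinitely many $c\in F$ \cite[Thm.~13.4.2, Prop.~12.4.3]{FJ}.
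\item Let $N$ be a normal subgroup of a finite group $H$, and $F_0$ a field of characteristic $p$. Every $H/N$-torsor over $F_0$ lifts to an $H$-torsor if $N$ is a $p$-group, because $\mathrm{cd}_pF_0\le1$. The same holds for all $N$ if $F_0$ has transcendence degree $\le1$ over an algebraically closed field, because then $\mathrm{cd}\,F_0\le1$ \cite[I.3.4, I.5.9, II.2.2, II.3.3]{Se1}.
\end{enumerate}

\subsection{From points to divisors and back}

\begin{lemma}[rigidity]\label{lem:rigid}
Let $H\le G$ and let $C$ be a faithful $H$-curve. Let $\Gamma$ be an $H$-invariant effective divisor on $V\times C$, all of whose components dominate $C$, and let $e$ be the degree of its restriction to the generic fibre $C_L$. Then $C$ has an $H$-invariant base-point-free divisor of degree $e$.
\end{lemma}
\begin{proof}
The ring $k(C)\otimes_kk[V]$ is a polynomial ring over $k(C)$. So over the generic point of $C$ the divisor $\Gamma$ has an equation $\Phi=\sum_\mu f_\mu z^\mu$, where $f_\mu\in k(C)$ and the $z^\mu$ are monomials in coordinates on $V$. This equation is unique up to $k(C)^\times$. Hence $h\mapsto h\Phi/\Phi$ is a cocycle of $H$ with values in $k(C)^\times$. By Hilbert~90 we may rescale $\Phi$ to make it $H$-invariant.

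Put $D_x=-\min_\mu v_x(f_\mu)$ for $x\in C$. The order of $\Phi$ along $V\times\{x\}$ is $-D_x$, so
\[
\divv\Phi=\Gamma-V\times D .
\]
It follows that $D$ is invariant, and restriction to $C_L$ gives $\deg D=e$. The $f_\mu$ lie in $\cL(D)$, and at each $x$ one of them has $\ord_x=0$.
\end{proof}

\begin{lemma}[points from a pencil]\label{lem:pencil}
Let $D$ be an invariant base-point-free divisor of degree $e\ge1$ on a faithful $G$-curve $C$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $G$-torsor $\tau$ over a field $F\supseteq k$, the curve $\tw{\tau}{C}$ has an effective divisor of degree $e$ consisting of free points.
\item The curve $\tw{\tgen}{C}$ has a free closed point of degree $e$. If the ratio of two elements of $\cL(D)$ has nonzero differential, the point can be chosen separable over $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The divisor $D$ descends to a divisor $D'$ on $X=\tw{\tau}{C}$. Over a splitting field of $\tau$ the pair $(X,D')$ becomes $(C,D)$, so $D'$ is base-point-free of degree $e$. The pairs of sections without common zero form a nonempty open subset of the affine space $\cL(D')^2$. As $F$ is infinite, it has an $F$-point $(f_0,f_1)$. Then $f=f_1/f_0\colon X\to\PP^1_F$ has degree $e$. Only finitely many points of $X$ are not free, so almost every fibre $f=c$ with $c\in F$ is as required.

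(b) Now $F=K$. The extension $K(X)/K(f)$ is simple, since its module of differentials is a quotient of the one-dimensional space $\Omega_{K(X)/K}$. Choose a generator integral over $K[f]$, with minimal polynomial $P(f,Y)$. For almost all $c\in K$ the fibre $f=c$ is $\Spec K[Y]/(P(c,Y))$, and (P2) gives the first claim. Under the extra hypothesis, $f_0\,df_1\ne f_1\,df_0$ is a second nonempty open condition on the pair. We may then take $df\ne0$. So $P$ is separable in $Y$, and so is $P(c,Y)$ for almost all $c$.
\end{proof}

\begin{theorem}[the degree set in terms of divisors]\label{thm:dict}
Let $G$ be any finite group and $d\ge1$. Then $d\in\Sigma(G)$ if and only if $d=[G:H]\deg D$ for some subgroup $H\le G$, some faithful $H$-curve $C$ and some $H$-invariant base-point-free divisor $D$ on $C$.
\end{theorem}
\begin{proof}
Given $(H,C,D)$, apply Lemma~\ref{lem:pencil}(b) to the $H$-torsor $L/L^H$. By (P1) this torsor has essential dimension $\le1$ over an extension $F'/L^H$ of degree $\deg D$. The torsor $\tgen\otimes_KL^H$ is induced from it, so $[F':K]=[G:H]\deg D$ lies in $\Sigma(G)$.

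Conversely, let $[F':K]=d$ and $\ed_k(\tgen\otimes F')\le1$. Let $E=LF'$ be a field factor of $L\otimes_KF'$, with stabiliser $H=\Gal(E/F')\le G$. Then $e:=[E:L]$ equals $d/[G:H]$. If $H=1$, take any divisor of degree $e$ on $\PP^1$.

Suppose $H\ne1$. Write $L\otimes_KF'=P_0\otimes_{F_0}F'$, where $P_0$ is a $G$-Galois algebra over a subfield $k\subseteq F_0\subseteq F'$ with $\trdeg_kF_0\le1$. The image $E_0$ of $P_0$ in $E$ is an $H$-stable field, finite over $F_0$, and $E_0F'=E$. So $H$ acts faithfully on $E_0$, and in particular $E_0\ne k$. As a subfield of $E$, it is finitely generated over $k$. Hence $E_0=k(C)$ for a faithful $H$-curve $C$.

Let $\Gamma$ be the closure of the image of $\Spec E\to V\times C$. It is $H$-stable, dominates both factors, and has function field $LE_0$. So it is a prime divisor, whose degree $e'=[LE_0:L]$ over $V$ divides $e$. Lemma~\ref{lem:rigid} gives an invariant base-point-free divisor of degree $e'$, and we multiply it by $e/e'$.
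\end{proof}

Following \cite{PB}, let $D(C)$ be the set of degrees of the free closed points of $\tw{\tgen}{C}$.

\begin{corollary}\label{cor:DC}
For every faithful $G$-curve $C$, the set $D(C)$ consists of $|G|$ and the positive degrees of $G$-invariant base-point-free divisors on $C$.
\end{corollary}
\begin{proof}
A free orbit in $C(k)$ twists to a closed point of degree $|G|$, and the other degrees occur by Lemma~\ref{lem:pencil}(b). Conversely, a free closed point of degree $e$ pulls back to a $G$-orbit of closed points of $C_L$ of total degree $e$. Let $\Gamma$ be the closure of this orbit in $V\times C$. If one component does not dominate $C$, then $\Gamma$ is the product of $V$ with a free orbit, and $e=|G|$. Otherwise Lemma~\ref{lem:rigid} applies.
\end{proof}

\section{Sections and the first jump degree}\label{sec:first}

\begin{lemma}[section bound]\label{lem:section}
Let $Q=H/N$ be a section of $G$ with $\ed_k(Q)\le j$. Suppose that $N$ is a $p$-group or that $j\le1$. Then $d_j(\tau)\le|G|/|Q|$ for every $G$-torsor $\tau\colon T\to\Spec F$ with $F\supseteq k$.
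\end{lemma}
\begin{proof}
Let $F_1$ be the residue field of a point of $T/H$, so that $[F_1:F]\le[G:H]$. Over $F_1$ the torsor $\tau$ is induced from an $H$-torsor $T_1$. The $Q$-torsor $T_1/N$ descends to a subfield $F_0$ with $\trdeg_kF_0\le j$. By (P3) the descended torsor lifts to an $H$-torsor over $F_0$; let $T_2$ be its base change to $F_1$. Fix an isomorphism of $Q$-torsors $T_1/N\cong T_2/N$. The isomorphisms of $H$-torsors $T_1\to T_2$ lifting it form a finite \'etale $F_1$-scheme of degree $|N|$. Over the residue field of any of its points, $T_1$ and hence $\tau$ descend to $F_0$. This field has degree at most $[G:H]\,|N|=|G|/|Q|$ over $F$.
\end{proof}

Let $\Aff_1(k)=k\rtimes k^\times$ be the affine group of the line.

\begin{theorem}[the first jump degree]\label{thm:first}
Suppose that $G$ has a normal Sylow $p$-subgroup with abelian quotient. Let $\mu(G)$ be the largest order of a section of $G$ that embeds in $\Aff_1(k)$. Then
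\[
d_1(\tgen)=|G|/\mu(G).
\]
For a group of order $p^n$ and sectional rank $r$ this is $p^{n-r}$.
\end{theorem}
\begin{proof}
Upper bound. Let $Q\subset\Aff_1(k)$ be finite. By Hilbert~90 the twist of $\A^1$ by any $Q$-torsor is an affine line, so it has a free rational point. Thus $\ed_k(Q)\le1$ by (P1), and Lemma~\ref{lem:section} applies.

Lower bound. Let $d\in\Sigma(G)$ and take $(H,C,D)$ as in Theorem~\ref{thm:dict}. Since $D$ is base-point-free of positive degree, $\dim\cL(D)\ge2$. The normal Sylow $p$-subgroup of $H$ acts trivially on every simple $k[H]$-module, so these modules are one-dimensional. Hence $\cL(D)$ has $H$-stable subspaces $\langle f_0\rangle\subset\langle f_0,f_1\rangle$ of dimensions $1$ and $2$. The function $x=f_1/f_0$ is nonconstant of degree $\le\deg D$, and $H$ acts on it by affine substitutions. Let $N$ be the subgroup fixing $x$. Then $H/N$ embeds in $\Aff_1(k)$, and $|N|=[k(C):k(C)^N]$ divides $\deg x$. Therefore
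\[
d=[G:H]\deg D\ge[G:H]\,|N|=|G|/|H/N|\ge|G|/\mu(G).
\]
Finally, a finite $p$-group embeds in $\Aff_1(k)$ exactly when it is elementary abelian.
\end{proof}

\begin{remark}
Subgroups cannot replace sections in this formula. An extraspecial group of order $p^{2a+1}$ has $d_1(\tgen)=p$, although its abelian subgroups all have index at least $p^a$.
\end{remark}

\section{The degree semigroup of a cyclic group}\label{sec:cyclic}

From the definition of $S_n$ we have
\begin{equation}\label{eq:incl}
p^n\in S_n,\qquad p^{n-m}S_m\subseteq S_n\quad(0\le m\le n).
\end{equation}

\subsection{The local computation}

\begin{fact}[breaks of cyclic extensions]\label{fact:breaks}
Let $M/M_0$ be a cyclic extension of degree $p^m$ of $M_0=k((x))$, with generator $\sigma$, and let $M_i$ be the subextension of degree $p^i$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The upper ramification breaks $u_1<\dots<u_m$ are positive integers with $u_{j+1}\ge pu_j$. For the extension with Witt class $[1/x]=(1/x,0,\dots,0)$ they are $u_j=p^{j-1}$. Both statements follow from Schmid's formula \cite{Sch37}; see \cite[Thm.~1]{Ga} and \cite[Thm.~2.3]{EK25} for perfect residue fields.
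\item Put $u_0=0$. The break of $M_i/M_{i-1}$ is
\begin{equation}\label{eq:herbrand}
b_i=\sum_{j=0}^{i-1}p^j(u_{j+1}-u_j)
\end{equation}
\cite[IV, \S3]{Se2}. It is prime to $p$, and there is an Artin--Schreier generator $y_i\in M_i$ with $\sigma^{p^{i-1}}y_i=y_i+1$ and $v_{M_i}(y_i)=-b_i$.
\end{enumerate}
\end{fact}

For $u_j=p^{j-1}$, formula \eqref{eq:herbrand} gives $b_i=l_i$. In general put $e_j=u_{j+1}-pu_j\in\Z_{\ge0}$ for $0\le j<m$. Then $u_i=\sum_{j<i}e_jp^{i-1-j}$. Since \eqref{eq:herbrand} is linear in the $u_j$, we get $b_i=\sum_{j<i}e_jp^jl_{i-j}$, and hence
\begin{equation}\label{eq:bS}
p^{m-i}b_i=\sum_{j<i}e_j\,p^{m-(i-j)}l_{i-j}\in S_m .
\end{equation}
For $0\le a<p^m$ with base-$p$ expansion $a=\sum_{i=1}^ma_ip^{i-1}$, define
\[
w(a):=\sum_{i=1}^ma_i\,p^{m-i}b_i .
\]
Because the $b_i$ are prime to $p$, the numbers $w(a)$ represent each class modulo $p^m$ once.

\begin{lemma}[valuation gained by $\sigma-1$]\label{lem:local}
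Let $v$ be the normalised valuation of $M$ and $\Delta=\sigma-1$. Let $f\in M^\times$, and let $a$ be the largest integer with $\Delta^af\ne0$. Then for some $c$ with $0\le c<p^m$,
\[
v(\Delta^af)-v(f)\in w(c)+p^m\Z_{\ge0}\subseteq S_m .
\]
\end{lemma}
\begin{proof}
Step 1: a basis. For $c=\sum c_ip^{i-1}<p^m$ put $\varepsilon_c=\prod_iy_i^{c_i}/c_i!$. Then $v(\varepsilon_c)=-w(c)$. These values are distinct modulo $p^m$, and $v(M_0^\times)=p^m\Z$. So the $\varepsilon_c$ form an $M_0$-basis of $M$, and
\begin{equation}\label{eq:orth}
v\Bigl(\sum_c\lambda_c\varepsilon_c\Bigr)=\min_c\bigl(v(\lambda_c)-w(c)\bigr)\qquad(\lambda_c\in M_0).
\end{equation}

Step 2: $\Delta^c\varepsilon_c=1$. In characteristic $p$ we have $\Delta^c=\prod_i(\sigma^{p^{i-1}}-1)^{c_i}$. The automorphism $\sigma^{p^{i-1}}$ fixes $y_1,\dots,y_{i-1}$, and $(\sigma^{p^{i-1}}-1)^{c_i}y_i^{c_i}=c_i!$. Applying the factors in the order $i=m,\dots,1$ proves the claim. It follows that $\Delta^{c+1}\varepsilon_c=0$. So if $f=\sum\lambda_c\varepsilon_c$, then $a$ is the largest index with $\lambda_a\ne0$, and $\Delta^af=\lambda_a$.

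Step 3: $w$ is increasing. Let $c+1<p^m$. By Step~2, the coefficient of $\varepsilon_c$ in $\Delta\varepsilon_{c+1}$ is $1$. So $v(\Delta\varepsilon_{c+1})\le-w(c)$ by \eqref{eq:orth}. Since $\sigma$ has $p$-power order, it acts trivially on the graded pieces of $v$. So $v(\Delta\varepsilon_{c+1})>v(\varepsilon_{c+1})=-w(c+1)$, and $w(c)<w(c+1)$.

Step 4: conclusion. Let $c\le a$ attain the minimum in \eqref{eq:orth} for $f$. Then $v(\lambda_a)-v(\lambda_c)\ge w(a)-w(c)\ge0$, and the left side is a multiple of $p^m$. Hence
\[
v(\Delta^af)-v(f)=w(c)+\bigl(v(\lambda_a)-v(\lambda_c)\bigr)\in w(c)+p^m\Z_{\ge0}.
\]
This set lies in $S_m$ by \eqref{eq:incl} and \eqref{eq:bS}.
\end{proof}

\subsection{Invariant divisors on cyclic covers}

\begin{proposition}\label{prop:global}
Let $D$ be an invariant base-point-free divisor on a faithful $\Z/p^n$-curve $C$. Then $\deg D\in S_n$.
\end{proposition}
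\begin{proof}
Let $\sigma$ be a generator and $\Delta=\sigma-1$, a nilpotent operator on $\cL(D)$. Only finitely many points of $C$ have nontrivial stabiliser. As $D$ is base-point-free and $k$ is infinite, some $0\ne f\in\cL(D)$ has $\ord_x(f)=0$ at all of them. Let $a$ be maximal with $s:=\Delta^af\ne0$. Then $s$ is invariant, so $\ord_x(s)$ is constant on orbits. Since $\deg D=\sum_x\ord_x(s)$, it suffices by \eqref{eq:incl} to show that $\ord_x(s)\in S_m$ on each orbit $O$ of size $p^{n-m}$. For $m=0$ there is nothing to prove.

Let $m\ge1$. All points of $O$ have the same stabiliser, generated by $\sigma'=\sigma^{p^{n-m}}$, and $\sigma'-1=\Delta^{p^{n-m}}$. Write $a=a'p^{n-m}+a''$ with $0\le a''<p^{n-m}$. Then $a'$ is maximal with $\psi:=(\sigma'-1)^{a'}f\ne0$. Lemma~\ref{lem:local}, applied to $\sigma'$ acting on the completion of $k(C)$ at $x$, gives
\[
\ord_x(\psi)=v_x(\psi)-v_x(f)\in S_m\qquad(x\in O).
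\]
Choose $x\in O$ with $\ord_x(\psi)$ minimal. The section $s=\Delta^{a''}\psi$ is a linear combination of translates of $\psi$, so $\ord_x(s)\ge\ord_x(\psi)$. Both $s$ and $\psi$ are fixed by $\sigma'$, so $v_x(s)$ and $v_x(\psi)$ are divisible by $p^m$. Thus $\ord_x(s)\in\ord_x(\psi)+p^m\Z_{\ge0}\subseteq S_m$.
\end{proof}

\begin{corollary}\label{cor:exponent}
If a finite group $G$ has an element of order $p^m$, then $\Sigma(G)\subseteq S_m$.
\end{corollary}
\begin{proof}
Let $Z\le G$ be cyclic of order $p^m$, and let $d=[G:H]\deg D$ as in Theorem~\ref{thm:dict}. If an orbit of $Z$ on $G/H$ has size $p^{m-a}$, then $H$ contains a cyclic group of order $p^a$. So $\deg D\in S_a$ by Proposition~\ref{prop:global}, and $p^{m-a}\deg D\in S_m$ by \eqref{eq:incl}. Summing over the orbits gives $d\in S_m$.
\end{proof}

\subsection{The Artin--Schreier--Witt curve}
Let $U_n\to\A^1_t$ be the \'etale $\Z/p^n$-cover with Witt class $[t]$, and let $\Ubar_n$ be its smooth projective model. It is totally ramified over $t=\infty$. We also write $\infty$ for the point of $\Ubar_n$ above it.

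\begin{proposition}\label{prop:weier}
For $n\ge1$ the curve $\Ubar_n$ has genus $g_n$, and its Weierstrass semigroup at $\infty$ is $S_n$. For $n\ge2$ the largest gap is $2g_n-1$.
\end{proposition}
\begin{proof}
At $\infty$ we have $b_i=l_i$. The Riemann--Hurwitz formula for the $i$-th layer is $2g(\Ubar_i)=2p\,g(\Ubar_{i-1})+(p-1)(l_i-1)$, with $\Ubar_0=\PP^1$. Therefore
\[
2g(\Ubar_n)=(p-1)\sum_{i=1}^np^{n-i}(l_i-1)=2g_n .
\]
Put $T=\bigcup_{c<p^n}(w(c)+p^n\Z_{\ge0})\subseteq S_n$. The number of non-negative integers outside $T$ is
\[
\sum_c\Bigl\lfloor\frac{w(c)}{p^n}\Bigr\rfloor=\frac{p-1}2\sum_{i=1}^np^{n-i}l_i-\frac{p^n-1}2=g_n .
\]
Let $f\ne0$ be regular on $U_n$, and let $a$ be as in Lemma~\ref{lem:local}. Then $\Delta^af$ is a nonzero polynomial in $t$, so $-v_\infty(\Delta^af)\in p^n\Z_{\ge0}$. The lemma gives $-v_\infty(f)\in T$. So the Weierstrass semigroup is contained in $T$, and it equals $T$ because it has exactly $g_n$ gaps. In particular $T$ is closed under addition. It contains the generators of $S_n$, so $T=S_n$. The largest gap is $w(p^n-1)-p^n=2g_n-1$.
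\end{proof}

\begin{theorem}[the degree set of $\Z/p^n$]\label{thm:cyclic}
For $n\ge1$ we have $\Sigma(\Z/p^n)=D(\Ubar_n)=S_n\smallsetminus\{0\}$. Every element of this set is realised by a separable extension.
\end{theorem}
\begin{proof}
By (P1) and Corollary~\ref{cor:exponent}, $D(\Ubar_n)\subseteq\Sigma(\Z/p^n)\subseteq S_n$. Let $0\ne d\in S_n$. By Proposition~\ref{prop:weier} some function has pole divisor $d\infty$, so this invariant divisor is base-point-free. Moreover $\cL(d\infty)$ contains $1$ and the function $y$ with $y^p-y=t$, whose pole order is $p^{n-1}\le d$. As $dy=-dt\ne0$, Lemma~\ref{lem:pencil}(b) gives a separable free point of degree $d$.
\end{proof}

\begin{corollary}\label{cor:values}
Let $n\ge2$. Exactly $g_n$ positive integers lie outside $\Sigma(\Z/p^n)$, and the largest is $2g_n-1$. For $0\le a<n$, the least element of $\Sigma(\Z/p^n)$ not divisible by $p^{a+1}$ is $p^al_{n-a}$.
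\end{corollary}
\begin{proof}
The first claim follows from Proposition~\ref{prop:weier}. A sum of generators that is not divisible by $p^{a+1}$ involves some $p^{n-i}l_i$ with $i\ge n-a$. These generators increase with $i$, since $l_{i+1}=p^2l_i-p+1>p\,l_i$.
\end{proof}

\section{A quantitative Reichstein--Vistoli theorem for every \texorpdfstring{$p$}{p}-group}\label{sec:tail}

In this section $G\ne1$ is a $p$-group and $I\subset\F_p[G]$ is the augmentation ideal, which is nilpotent. The \emph{Jennings series} is $J_i=G\cap(1+I^i)$. The map $g\mapsto g-1$ embeds $J_i/J_{i+1}$ in $I^i/I^{i+1}$, bijectively for $i=1$. By \cite{Je},
\begin{equation}\label{eq:jennings}
J_1=G,\qquad J_i=[J_{i-1},G]\,(J_{\lceil i/p\rceil})^p\quad(i\ge2);
\end{equation}
in particular $J_2$ is the Frattini subgroup. Put
\[
\gamma(G):=\sum_{i\ge2}\bigl(|G|-[G:J_i]\bigr).
\]
We shall construct a faithful $G$-curve with a fixed point and genus at most $\gamma(G)/2$.

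\subsection{Frobenius equations in the group algebra}
For a commutative $\F_p$-algebra $B$, let $\cU_i(B)=1+B\otimes I/I^{i+1}$. This is a group of units of $B\otimes\F_p[G]/I^{i+1}$. Let $\Fr$ be the ring endomorphism induced by $b\mapsto b^p$ on $B$. Put $\Pi=\pi_1(\A^1_t)$, and let $\Pi^u\subseteq\Pi$ be the upper ramification groups at a fixed place over $\infty$.

For $\alpha\in\cU_i(k[t])$ consider the equation
\begin{equation}\label{eq:lang}
\Fr(\phi)=\phi\,\alpha .
\end{equation}
Modulo successive powers of $I$ it is a chain of Artin--Schreier equations. So it has a solution $\phi$ in $\cU_i$ over a finite \'etale cover of $\A^1$, and any solution modulo $I^i$ lifts to one. Over a domain, two solutions differ by left multiplication by an element of $\cU_i(\F_p)$. Hence $\sigma(\phi)=\rho(\sigma)^{-1}\phi$ defines a homomorphism $\rho\colon\Pi\to\cU_i(\F_p)$, the \emph{monodromy} of $\phi$. Call $\alpha$ \emph{admissible} if
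\[
\alpha-1\in\sum_{j=1}^ik[t]_{\le j}\otimes I^j/I^{i+1},
\]
where $k[t]_{\le j}$ is the space of polynomials of degree at most $j$.

\begin{lemma}[ramification of an admissible equation]\label{lem:breaks}
If $\alpha\in\cU_i(k[t])$ is admissible, then $\rho(\Pi^u)=1$ for all $u>i$.
\end{lemma}
\begin{proof}
Put $x=1/t$. The coordinates of $\phi$ generate a Galois extension $M=k((\pi))$ of $k((x))$, whose group $P$ is embedded in $\cU_i(\F_p)$ by $\rho$. We may assume $q:=|P|>1$. Let $b$ and $u$ be the last lower and upper breaks, so that $qu=\sum_{j=1}^b|P_j|$ is an integer. Suppose that $u>i$.

Step 1: deforming the uniformiser. Let $Y$ be an indeterminate, $B_0=k[Y][[\pi]]$ and $B=B_0[1/\pi]$. Let $f\mapsto f'$ be the continuous $k$-algebra map $M\to B$ with $\pi'=\pi(1+Y\pi^b)$. Write $x=\xi(\pi)$, where $\xi\in k[[Z]]$ has order $q$. By Weierstrass preparation, $\xi(Z)-x$ is a unit times $\prod_{\sigma\in P}(Z-\sigma\pi)$ in $k[[\pi,Z]]$. Substitute $Z=\pi'$. The factor with $\sigma=1$ is $Y\pi^{b+1}$. For $\sigma\in P_j$ with $j\le b$, the factor is divisible by $\pi^{j+1}$. Hence $x'-x\in Y\pi^{q+qu}B_0$, and so
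\begin{equation}\label{eq:tprime}
t'/t\in1+Y\pi^{qu}B_0 .
\end{equation}

Step 2: comparing $\alpha$ and $\alpha'$. Put
\[
\cN=\sum_{j=1}^iY\pi^{q(u-j)}B_0\otimes I^j/I^{i+1}.
\]
This is a free $B_0$-module of finite rank, so it is $\pi$-adically complete. Admissibility and \eqref{eq:tprime} give $\alpha-\alpha'\in\cN$. The elements $\alpha$, $\alpha'$ and their inverses lie in the ring $\sum_{j=0}^i\pi^{-qj}B_0\otimes I^j/I^{i+1}$, and $\cN$ is stable under multiplication by this ring on either side. Since $u>i$, all the exponents $q(u-j)$ are positive. So $\Fr(\pi^a\cN)\subseteq\pi^{a+1}\cN$ for all $a\ge0$. The map
\[
\nu\longmapsto(\alpha-\alpha')\alpha'^{-1}+\alpha\Fr(\nu)\alpha'^{-1}
\]
is therefore a contraction of $\cN$. Its fixed point $\nu$ satisfies $(1+\nu)\alpha'=\alpha\Fr(1+\nu)$.

Step 3: comparing $\phi$ and $\phi'$. By Step~2, $\phi(1+\nu)$ solves \eqref{eq:lang} with $\alpha'$ in place of $\alpha$. So does $\phi'$. As $B$ is a domain, $\phi'=\delta\phi(1+\nu)$ with $\delta\in\cU_i(\F_p)$. Setting $Y=0$ shows that $\delta=1$.

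Step 4: the contradiction. Take $1\ne\sigma\in P_b$ and write $\sigma\pi=\pi(1+y\pi^b)$ with $y\in k[[\pi]]$. The substitution $Y=y$ turns $f'$ into $\sigma f$, so
\[
\phi^{-1}\rho(\sigma)^{-1}\phi=1+\nu(y),\qquad\nu(y)\in\pi k[[\pi]]\otimes I/I^{i+1}.
\]
Let $j\le i$ be maximal with $\rho(\sigma)\equiv1\bmod I^j$. Modulo $I^{j+1}$ the element $\rho(\sigma)$ is central. So $\nu(y)$ is congruent to $\rho(\sigma)^{-1}-1$, which is nonzero and has coefficients in $\F_p$. This is impossible, because the coefficients of $\nu(y)$ are divisible by $\pi$.
\end{proof}

The monodromy of an admissible equation need not lie in the subgroup $G/J_{i+1}$ of $\cU_i(\F_p)$. We now correct the equation, one degree at a time, so that it does.

\begin{proposition}[a curve of small genus]\label{prop:curve}
There is a connected $G$-Galois cover $C\to\PP^1_t$, \'etale over $\A^1$ and totally ramified at $\infty$, whose upper ramification groups satisfy $G^u\subseteq J_{i+1}$ for $u>i$. Its genus satisfies $2g(C)\le\gamma(G)$.
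\end{proposition}
\begin{proof}
We construct admissible elements $\alpha_i\in\cU_i(k[t])$ and solutions $\phi_i$, compatible under reduction, whose monodromy $\rho_i$ takes values in $G/J_{i+1}$.

The first step. Let $X_1,\dots,X_h$ be a basis of $I/I^2$, and choose $c_1,\dots,c_h\in k$ linearly independent over $\F_p$. Put $\alpha_1=1+t\sum c_aX_a$. No nonzero multiple of $t$ has the form $y^p-y$ with $y\in k[t]$. So $\rho_1$ maps onto $\cU_1(\F_p)=G/J_2$.

The inductive step. Let $i\ge2$. Lift $\alpha_{i-1}$ to an admissible $\alpha\in\cU_i(k[t])$, and lift $\phi_{i-1}$ to a solution $\phi$, with monodromy $\rho$. Artin--Schreier theory gives $H^2(\Pi,\F_p)=0$. So $\rho_{i-1}$ also lifts to a homomorphism $\rho'\colon\Pi\to G/J_{i+1}$. Put $Z=I^i/I^{i+1}$. As $1+Z$ is central, $\rho'=\rho\cdot(1+\eta)$ for a homomorphism $\eta\colon\Pi\to Z$.

Let $Z_0\subseteq Z$ be the image of $J_i/J_{i+1}$. Choose a complement $Z_1$ and decompose $\eta=\eta_0+\eta_1$ accordingly. Then
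\[
\rho\cdot(1+\eta_1)=\rho'\cdot(1-\eta_0)
\]
takes values in $G/J_{i+1}$. If $\sigma\in\Pi^u$ with $u>i$, then $\rho(\sigma)=1$ by Lemma~\ref{lem:breaks}. So $1+\eta(\sigma)\in G/J_{i+1}$, which means $\eta(\sigma)\in Z_0$. Thus $\eta_1$ vanishes on $\Pi^u$ for $u>i$.

A nonzero character $\Pi\to\F_p$ is defined by an Artin--Schreier equation whose right side is a polynomial of degree prime to $p$, and this degree is its break. Hence there are $\beta\in k[t]_{\le i}\otimes Z$ and a solution of $\Fr(y)-y=\beta$ with $\sigma y=y-\eta_1(\sigma)$. Put $\alpha_i=\alpha+\beta=\alpha(1+\beta)$ and $\phi_i=\phi(1+y)$. Then $\alpha_i$ is admissible, $\Fr(\phi_i)=\phi_i\alpha_i$, and the monodromy of $\phi_i$ is $\rho\cdot(1+\eta_1)$. This completes the induction.

The cover. For large $i$ we obtain a homomorphism $\Pi\to G$. It is surjective, because it is so modulo the Frattini subgroup. Let $C\to\PP^1$ be the corresponding cover. It is totally ramified at $\infty$: otherwise the inertia group would lie in a normal subgroup of index $p$, and $\PP^1$ would have a nontrivial connected \'etale cover. Lemma~\ref{lem:breaks} applied to $\alpha_i$ gives $G^u\subseteq J_{i+1}$ for $u>i$.

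The genus. By Hilbert's formula \cite[IV, Prop.~4]{Se2}, rewritten in the upper numbering, the exponent of the different at $\infty$ is
\[
|G|-1+\int_0^\infty\bigl(|G|-[G:G^u]\bigr)\,du\ \le\ |G|-1+\sum_{i\ge1}\bigl(|G|-[G:J_i]\bigr)=2|G|-2+\gamma(G).
\]
The Riemann--Hurwitz formula now gives $2g(C)\le\gamma(G)$.
\end{proof}

\subsection{The cyclic group is extremal}

\begin{lemma}\label{lem:gamma}
If $G$ has order $p^n$ and is not cyclic, then $\gamma(G)\le l_n-(p^n-p+1)$.
\end{lemma}
\begin{proof}
Let $a\ge1$. By \eqref{eq:jennings}, $J_{pa+1}\subseteq[J_{a+1},G](J_{a+1})^p$, and this is a proper subgroup of $J_{a+1}$ unless $J_{a+1}=1$. Since $G$ is not cyclic, $[G:J_2]\ge p^2$. By induction on $s\ge0$, we get $[G:J_i]\ge\min(p^n,p^{s+2})$ for $i>p^s$. Therefore
\[
\gamma(G)\le\sum_{s=0}^{n-3}(p^{s+1}-p^s)(p^n-p^{s+2})=\frac{p^{2n-1}+p^2}{p+1}-p^n=l_n-(p^n-p+1).\qedhere
\]
\end{proof}

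\begin{theorem}[the degree set of a $p$-group]\label{thm:tail}
Let $G\ne1$ have order $p^n$ and exponent $p^m$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every positive integer $d\ge\gamma(G)$ lies in $\Sigma(G)$.
\item $S_n\smallsetminus\{0\}\subseteq\Sigma(G)\subseteq S_m$.
\item $l_m\le d_1^{(p')}(\tgen)\le l_n$, with equality on the right if and only if $G$ is cyclic. Moreover $d_1^{(p')}(\tau)\le d_1^{(p')}(\tgen)$ for every $G$-torsor $\tau$ over a field containing $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) On the curve of Proposition~\ref{prop:curve}, the invariant divisor $d\infty$ is base-point-free for $d\ge2g(C)$, by Riemann--Roch. Apply Theorem~\ref{thm:dict}.

(b) The second inclusion is Corollary~\ref{cor:exponent}. We prove the first by induction on $n$. For cyclic $G$ it is Theorem~\ref{thm:cyclic}. Let $G$ be non-cyclic and $0\ne d\in S_n$. If $d\ge l_n$, then (a) and Lemma~\ref{lem:gamma} apply. If $d<l_n$, then $d\in pS_{n-1}$. So $d/p\in\Sigma(H)$ for a subgroup $H$ of index $p$, by induction, and Theorem~\ref{thm:dict} gives $d\in\Sigma(G)$.

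(c) The least element of $S_i$ prime to $p$ is $l_i$, so the two bounds follow from (b). They agree when $G$ is cyclic. If $G$ is not cyclic, then $n\ge2$ and $p^n-p+1\ge3$. So $l_n-2\in\Sigma(G)$ by (a) and Lemma~\ref{lem:gamma}, and $l_n-2\equiv-1\pmod p$.

Finally let $d=d_1^{(p')}(\tgen)$ and take $(H,C,D)$ as in Theorem~\ref{thm:dict}. Since $p\nmid d$, we have $H=G$. By Lemma~\ref{lem:pencil}(a), $\tw{\tau}{C}$ has an effective divisor of degree $d$ consisting of free points. One of these points has degree prime to $p$, and (P1) applies to it.
\end{proof}

\begin{remark}
The threshold in (a) is optimal for cyclic groups. For $G=\Z/p^n$ with $n\ge2$ we have $[G:J_i]=p^{s+1}$ when $p^s<i\le p^{s+1}$ and $s<n$. Summing gives $\gamma(G)=2g_n$, and $2g_n-1\notin\Sigma(G)$ by Corollary~\ref{cor:values}.
\end{remark}

\section{The case \texorpdfstring{$|G|=8$}{|G|=8}: all degree sets}\label{sec:eight}

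The following computation shows that order, exponent and sectional rank do not determine $\Sigma(G)$.

\begin{proposition}
Let $p=2$. The set $\Sigma(G)\cup\{0\}$ is $\Z_{\ge0}$ for $(\Z/2)^3$, $\langle2,3\rangle$ for the quaternion group $Q_8$, $\langle2,5\rangle$ for $\Z/4\times\Z/2$ and for the dihedral group of order $8$, and $\langle4,6,11\rangle$ for $\Z/8$.
\end{proposition}
\begin{proof}
The first group has $\gamma(G)=0$, and the last is covered by Theorem~\ref{thm:cyclic}. The other three have sectional rank $2$, $|J_2|=2$ and $J_3=1$, so $\gamma(G)=4$. By Theorems~\ref{thm:first} and~\ref{thm:tail}(a), only the degree $3$ is in doubt.

Let $D$ be an invariant base-point-free divisor of degree $3$ on a faithful $G$-curve $C$. As the degree is odd, $G$ fixes a point $O$. Suppose $\dim\cL(D)=2$. Then the function $x$ in the proof of Theorem~\ref{thm:first} has degree $3$, so its stabiliser is trivial and $G$ is elementary abelian, which is false. Hence $\dim\cL(D)\ge3$, and $g(C)\le1$ by Clifford's theorem and Riemann--Roch. The group $\PGL_2(k)$ has no element of order $4$, so $(C,O)$ is an elliptic curve. In characteristic $2$ its automorphism group has order $2$ if it is ordinary, and has Sylow $2$-subgroup $Q_8$ if it is supersingular \cite[App.~A]{Si}. So $G=Q_8$. Conversely, for $Q_8$ the divisor $3O$ on the supersingular curve is invariant and base-point-free.
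\end{proof}

\section{Other base fields}\label{sec:fields}

\begin{proposition}\label{prop:fields}
Let $k$ be any field of characteristic $p$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The degree set of $\Z/p^n$ over $k$ is $S_n\smallsetminus\{0\}$, and separable extensions realise all of it.
\item If $k$ is infinite and $G$ has order $p^n$ and sectional rank $r$, then $d_1(\tgen)=p^{n-r}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lower bounds. Let $[F':K]=d$ and $\ed_k(\tgen\otimes F')\le1$. The ring $F'\otimes_k\bar k$ is an algebra of dimension $d$ over the field $K\otimes_k\bar k=\bar k(V)^G$. So $d$ is a sum of the degrees of its residue fields, with positive multiplicities. Over each residue field the torsor has $\ed_{\bar k}\le1$. Hence $d$ is a sum of elements of the degree set over $\bar k$. This gives $d\in S_n$ in (a), and $d\ge p^{n-r}$ in (b).

Existence. In (a), the curve $\Ubar_n$, its group action and the point $\infty$ are defined over $\F_p$, and the Weierstrass semigroup is unchanged by extension of constants. The field $K$ is infinite and satisfies (P2). So the proofs of Lemma~\ref{lem:pencil}(b) and Theorem~\ref{thm:cyclic} produce the required extensions over $k$. In (b), $(\Z/p)^r$ embeds in $(k,+)$, so its essential dimension over $k$ is at most $1$. The proof of Lemma~\ref{lem:section} works over any field of characteristic $p$ when $N$ is a $p$-group.
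\end{proof}

\section{Open questions}\label{sec:questions}

Here $k$ is again algebraically closed and $G$ is a finite $p$-group.

\subsection{What is known}
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item The least element of $\Sigma(G)$ is known for all $G$ (Theorem~\ref{thm:first}), and every positive $d\ge\gamma(G)$ belongs to $\Sigma(G)$ (Theorem~\ref{thm:tail}).
\item The whole set is known for cyclic groups, for elementary abelian groups and for the groups of order $8$.
\end{enumerate}

\subsection{Questions}

\begin{question}[the degree set]
Is $\Sigma(G)$ always closed under addition? What is its least element prime to $p$?
\end{question}
The sets in (K2) are closed under addition. In general we have only the bounds of Theorem~\ref{thm:tail} for $d_1^{(p')}(\tgen)$, even for abelian groups.

\begin{question}[the section formula]
Is $d_j(\tgen)=\min|G|/|Q|$, where $Q$ runs over the sections of $G$ with $\ed_k(Q)\le j$?
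\end{question}
Lemma~\ref{lem:section} gives the inequality $\le$, and Theorem~\ref{thm:first} gives equality for $j=1$. For $j\ge2$ the correspondence $\Gamma$ in the proof of Theorem~\ref{thm:dict} has codimension $j$. It is then no longer given by a single equation, and Lemma~\ref{lem:rigid} does not apply.

\end{document}
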